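# Near-optimal polar coding for non-stationary channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahdavifar constructed polar codes for an arbitrary sequence of binary-input memoryless symmetric (BMS) channels with scaling exponent 8.54, or 7.34 for erasure channels. We achieve every exponent greater than 2, with deterministic polynomial-time construction and $O(N\log N)$ encoding and decoding. No code has exponent below 2. With Arıkan's $2\times2$ kernel and a single interleaver, we achieve the stationary bounds 4.714 and 3.639. Both results follow from a general theorem: after a suitable permutation, non-stationarity costs at most $33/\sqrt N$ in rate and a factor 4 in the error bound. We also show that, without a permutation, the worst-case unpolarized mass is $\Theta(1/\sqrt{\log N})$. This answers a question of Mahdavifar.

## 1. Introduction

Let $W_1,\dots,W_N$ be independent BMS channels, known to the sender and the receiver, each used once. Put $\bar I=\frac1N\sum_i I(W_i)$. A family of codes has *scaling exponent at most $\mu$* if, for every target block error probability $P_e$, its rate $R$ satisfies

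$$\bar I-R\le C N^{-1/\mu}, \tag{1}$$

where $C$ is independent of $N$ and of the channels. This is the bound $N\le\kappa/(\bar I-R)^\mu$ of [6]. Logarithms are in base 2.

### Previous results

Alsan and Telatar [1] proved that Arıkan's transform [2] polarizes non-stationary sequences. Mahdavifar [6] proved (1) with $\mu=8.54$ for BMS channels and $\mu=7.34$ for binary erasure channels (BECs). His construction sorts the channels at every level and skips some combining operations.

To my knowledge these are still the best exponents for codes with quasi-linear complexity on arbitrary sequences. They are the values recorded in [13]. Zorgui et al. [14] study the choice of an interleaver, mainly by simulation. Ozyilkan et al. [8] prove first-order polarization with random permutations at every level.

Much more is known when all the $W_i$ are equal. For Arıkan's kernel, Mondelli, Hassani and Urbanke [7] proved $\mu\le4.714$, and $\mu\le3.639$ for the BEC. Wang, Lin, Vardy and Gabrys [13] lowered the first number to 4.63. Using large kernels, Guruswami, Riazanov and Ye [3] achieved every $\mu>2$. No code achieves $\mu<2$ [9].

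### New results

In algorithmic statements, channels have finite output alphabets and rational transition probabilities, and "polynomial time" refers to the input length. Any BMS channel can be degraded to such a channel with arbitrarily small loss of capacity. Decoding complexity counts arithmetic operations, as usual.

**Theorem 1 (near-optimal exponent).** For every $\mu>2$ there are constants $C,\beta>0$ and a deterministic polynomial-time algorithm with the following property. Given any $N$ and any BMS channels $W_1,\dots,W_N$, it outputs a binary linear code of length $N$ with

- rate at least $\bar I-CN^{-1/\mu}$,
- block error probability at most $2^{-N^\beta}$, and
- encoding and decoding complexity $O_\mu(N\log N)$.

Theorem 1 uses large kernels. The next theorem uses the same kernel as [6], with no internal sorting and no skipped operations.

**Theorem 2 (Arıkan's kernel).** Let $\mathcal W$ be the class of all BMS channels or of all BECs. Let $N=2^n$ and let $p\in(0,1)$ be rational. Suppose that, for every $W\in\mathcal W$, Arıkan's transform on $N$ copies of $W$ has at least $N(I(W)-\Delta)$ bit-channels with error probability at most $p/N$.

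Then for any $W_1,\dots,W_N\in\mathcal W$ one can find, deterministically in polynomial time, an ordinary polar code and a permutation of its coordinates such that

$$R\ge \bar I-\Delta-33/\sqrt N$$

and successive cancellation (SC) decoding has block error probability at most $12p$. In particular, (1) holds with $\mu=4.714$ for BMS channels and with $\mu=3.639$ for BECs.

Any better uniform stationary bound, such as the exponent 4.63 of [13], carries over in the same way.

Both theorems follow from a reduction that is not specific to polar codes. The *mixture* $\sum_i\lambda_iU_i$ is the channel that picks $i$ with probability $\lambda_i$, uses $U_i$, and reveals $i$. Put $\bar W=\frac1N\sum_iW_i$, so that $I(\bar W)=\bar I$. Write $V\preceq W$ if $V$ is a degradation of $W$.

A *cost* is a nonnegative function $F$ of $N$ BMS channels such that, in each argument separately,

$$F\Big(\dots,\sum_i\lambda_iU_i,\dots\Big)=\sum_i\lambda_iF(\dots,U_i,\dots), \tag{C1}$$

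$$V\preceq W\ \Longrightarrow\ F(\dots,W,\dots)\le F(\dots,V,\dots). \tag{C2}$$

Examples are the maximum-likelihood error probability of any binary code and the union bound for SC decoding.

**Theorem 3 (transfer).** For any BMS channels $W_1,\dots,W_N$ there is a BMS channel $V$, depending only on $N$ and $\bar W$, such that $I(V)\ge\bar I-33/\sqrt N$ and, for every cost $F$, some permutation $\pi$ satisfies

$$F(W_{\pi(1)},\dots,W_{\pi(N)})\le4F(V,\dots,V).$$

If all the $W_i$ are BECs, then so is $V$.

Finally, Mahdavifar [6, concluding section] asks whether there is a sequence that the *unmodified* transform fails to polarize fast. Fix $b\in(0,1)$ and let $Z_1,\dots,Z_N$ be the Bhattacharyya parameters of the $N=2^n$ bit-channels. His measure of unpolarized mass is

$$E_n=\frac1N\sum_i\big(Z_i(1-Z_i)\big)^b,$$

and polarization is *fast* if $\liminf_n(-\frac1n\log E_n)>0$.

**Theorem 4 (no permutation).** Apply Arıkan's transform of length $N=2^n$, $n\ge2$, without modification.

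(a) For every BMS sequence, $E_n\le 2/\big((1-2^{-b})\sqrt n\big)$. For every $p\in(0,1)$, some information set has SC error probability at most $p$ and rate at least $\bar I-\big(5+\log\log(N/p)\big)/\sqrt n$.

(b) There is a BEC sequence with $E_n\ge4^{-b}/(2\sqrt n)$. For this sequence, every information set with block error probability below $1/4$, under any decoder, has rate at most $\bar I-1/(4\sqrt n)$.

(c) There is a single infinite BEC sequence with $E_n\ge(3/16)^b/(4\sqrt n)$ for all $n\ge2$. Its polarization is not fast.

### Method and credit

If each code bit picks a channel independently at random, the code sees the stationary channel $\bar W$. This observation is standard; see [4]. It does not solve the problem, because it uses some channels repeatedly and others never. Mahdavifar suggested a random permutation on the basis of simulations, and noted that this does not give an explicit construction.

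We assign the channels one at a time, keeping the average of the unused ones close to $\bar W$. This average drifts as the supply shrinks, so positions assigned late need a larger safety margin. We make the margin itself part of the random state of one stationary channel $V$. The rate loss is then the *average* margin, which is $O(N^{-1/2})$.

The algorithm uses the method of conditional expectations [10] and channel quantization in the spirit of Tal and Vardy [12]. The stationary codes of [3, 7] are used as black boxes. The use of Sperner-type bounds in non-stationary polarization comes from [1], and the example in Theorem 4(b) is the extremal configuration for Sperner's bound.

## 2. Preliminaries

### BMS channels

Up to equivalence, a BMS channel $W$ draws a state $D\in[0,1]$ independently of its input, reveals $D$, and sends the input through $\mathrm{BSC}((1-D)/2)$ [11, Chapter 4]. We identify $W$ with the law of $D$. Mixtures of channels are mixtures of laws. The BECs are the laws on $\{0,1\}$. The useless channel $O$ has $D=0$.

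For $x\in[0,1]$ define

$$T_W(x)=\Pr(D>x),\qquad G_W(x)=\int_x^1T_W(y)\,dy=\mathbb E(D-x)_+ .$$

We use the standard criterion [11, Theorem 4.76]:

$$V\preceq W\iff G_V(x)\le G_W(x)\ \text{ for all }x\in[0,1]. \tag{2}$$

The capacity $c(d)$ of $\mathrm{BSC}((1-d)/2)$ satisfies $c(0)=c'(0)=0$ and $c''(d)=1/((1-d^2)\ln2)$. Taylor's formula gives

$$I(W)=\frac1{\ln2}\int_0^1\frac{G_W(x)}{1-x^2}\,dx. \tag{3}$$

### Polar transforms

Fix a kernel size $\ell\ge2$. A polar transform of length 1 is the identity. One of length $N=\ell^t$ consists of an invertible binary $\ell\times\ell$ matrix $K$ and $\ell$ polar transforms of length $N/\ell$, which may differ from each other.

The input is split into $\ell$ consecutive blocks, and the $a$-th smaller transform maps the $a$-th block to $v^{(a)}$. The $j$-th group of $\ell$ output bits is $(v^{(1)}_j,\dots,v^{(\ell)}_j)K$. Arıkan's transform has $\ell=2$ and every kernel equal to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

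Send the transform of a uniform vector $u$ through independent BMS channels $\mathbf C=(C_1,\dots,C_N)$, with output $Y$. The $i$-th *bit-channel* is $u_i\mapsto(Y,u_1,\dots,u_{i-1})$. Let $e_i(\mathbf C)$ be its optimal error probability. For an information set $A$, put

$$F_A=\sum_{i\in A}e_i .$$

This is a cost. Property (C1) holds because the mixture label is revealed and is independent of $u$. Property (C2) is data processing.

SC decoding uses $O_\ell(N\log N)$ operations whether or not the channels are equal. With fair tie-breaking, the usual genie argument and channel symmetry [2] give

$$\max_{i\in A}e_i\le P_{\rm SC}\le F_A . \tag{4}$$

## 3. Proof of the transfer theorem

We first find one channel that is a degradation of every channel near a given one. The norm $\|\cdot\|$ is that of $L^2[0,1]$.

**Lemma 5.** For every BMS channel $W$ and every $\delta>0$, there is a BMS channel $W^\delta$ such that $I(W^\delta)\ge I(W)-2\delta$ and, for every BMS channel $U$,

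$$\|T_U-T_W\|\le\delta\ \Longrightarrow\ W^\delta\preceq U .$$

The same statement holds with "BEC" in place of "BMS channel" throughout.

*Proof.* If $W=\mathrm{BEC}(z)$, then $T_W=1-z$ on $[0,1)$. So $\mathrm{BEC}(\min(1,z+\delta))$ proves the BEC version.

For the general version, define

$$\omega(y)=\inf_{r=0,1,2,\dots}\tfrac12\big(2^{-r}+2^ry\big),\qquad 0\le y\le1 .$$

This is a piecewise linear substitute for $\sqrt y$, chosen to keep the channels finite. It is concave and nondecreasing, and

$$\sqrt y\le\omega(y)\le\tfrac{3}{2\sqrt2}\sqrt y .$$

The lower bound is the AM–GM inequality. For the upper bound with $y>0$, choose $r$ with $2^r\sqrt y\in[2^{-1/2},2^{1/2}]$.

Put

$$G(x)=\max\{0,\ G_W(x)-\delta\,\omega(1-x)\}. \tag{5}$$

This function is continuous, convex and nonnegative, and $G(1)=0$. Hence it is nonincreasing. Also $G(x)+x$ is nondecreasing, because $G_W(x)+x$ and $-\omega(1-x)$ are. So the negative of the right derivative of $G$ is right-continuous and nonincreasing, with values in $[0,1]$. It is therefore the tail function of a law on $[0,1]$. Let $W^\delta$ be that channel, so that $G_{W^\delta}=G$.

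If $\|T_U-T_W\|\le\delta$, Cauchy–Schwarz gives $G_U(x)\ge G_W(x)-\delta\sqrt{1-x}$. Since also $G_U\ge0$, we have $G_U\ge G$. Thus $W^\delta\preceq U$ by (2).

Finally, (3) gives

$$I(W)-I(W^\delta)\le\frac{3\delta}{2\sqrt2\,\ln2}\int_0^1\frac{dx}{(1+x)\sqrt{1-x}}=\frac32\log(1+\sqrt2)\,\delta<2\delta .\qquad\blacksquare$$

### The channel $V$

Let $q=\lfloor\sqrt N\rfloor$. If $q<32$, then $33/\sqrt N>1$, and $V=O$ works with any permutation by (C2). Assume from now on that $q\ge32$.

Let $J$ be the least integer with $4^J\ge q$. For $1\le k\le J$ put

$$m_k=N4^{-k},\qquad a_k=2\cdot4^{-k},\qquad\delta_k=3^k/q,\qquad V_k=\bar W^{\delta_k},$$

and put $V_{J+1}=O$. If all the $W_i$ are BECs, use the BEC version of Lemma 5. Every channel appearing below is then a BEC.

Let $\Lambda\in\{1,\dots,J+1\}$ be a random *level* with $\Pr(\Lambda>k)=a_k$ for $1\le k\le J$. Its probabilities are

$$\lambda_1=\tfrac12,\qquad\lambda_k=6\cdot4^{-k}\ \ (2\le k\le J),\qquad\lambda_{J+1}=2\cdot4^{-J}.$$

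Define $V=\sum_k\lambda_kV_k$. By Lemma 5,

$$\bar I-I(V)\le\frac2q\Big(\frac32+6\sum_{k\ge2}(3/4)^k\Big)+\frac2q=\frac{32}q\le\frac{33}{\sqrt N}.$$

Fix a cost $F$ and a number $B>0$ with $B\ge F(V,\dots,V)$. We start from $\mathbf C=(V,\dots,V)$ and change one entry at a time, in two stages of $N$ steps each. We track a potential $\Phi\ge F(\mathbf C)/(4B)$ and prove the following.

> $(\ast)$ Initially $\Phi\le59/60$. As long as $\Phi$ has never exceeded 1, the next step has a choice that does not increase $\Phi$.

### Stage 1: assigning levels

At step $t$, choose a level $k$ for position $t$ and replace $C_t=V$ by $V_k$. Let $n_k(t)$ be the number of positions among the first $t$ whose level exceeds $k$. After $t$ steps, set

$$Q_t=\sum_{k=1}^J\frac{(n_k(t)-ta_k)^2+(N-t)a_k(1-a_k)}{m_k^2},\qquad \Phi=\frac{F(\mathbf C)}{4B}+Q_t+\frac25 .$$

Since $Na_k=2m_k$ and $4^J<4q$,

$$Q_0\le\sum_{k=1}^J\frac2{m_k}\le\frac{8\cdot4^J}{3N}\le\frac{32}{3q}\le\frac13 .$$

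So initially $\Phi\le\frac14+\frac13+\frac25=\frac{59}{60}$.

Suppose the next level is drawn according to $\Lambda$. The mean of $F(\mathbf C)$ is unchanged, by (C1). The quantity $n_k(t)-ta_k$ receives an increment of mean zero and variance $a_k(1-a_k)$, so the mean of $Q_{t+1}$ is $Q_t$. Some choice therefore does not increase $\Phi$.

At the end of this stage, $\Phi\le1$ implies $|n_k(N)-2m_k|\le m_k$. Hence

$$n_k(N)\ge m_k\qquad(1\le k\le J). \tag{6}$$

### Stage 2: assigning channels

Visit the positions in nondecreasing order of level. At each one, replace the current entry by a channel $W_i$ that has not yet been used.

Let $S$ be the set of unused indices. For $S\ne\emptyset$ put

$$W_S=\frac1{|S|}\sum_{i\in S}W_i,\qquad d(S)=\|T_{W_S}-T_{\bar W}\|^2 .$$

In this stage the potential is

$$\Phi=\frac{F(\mathbf C)}{4B}+\Psi(S),\qquad \Psi(S)=\sum_{k\le J:\ m_k\le|S|}\frac1{\delta_k^2}\Big(d(S)+\frac1{2m_k}-\frac1{2|S|}\Big),$$

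with $\Psi(\emptyset)=0$. Each term of $\Psi$ is at least $d(S)/\delta_k^2\ge0$. At the start $d(S)=0$, so

$$\Psi(S)\le\frac{q^2}{2N}\sum_{k\ge1}(4/9)^k\le\frac25 .$$

Thus passing from Stage 1 to Stage 2 does not increase $\Phi$.

Suppose $\Phi\le1$ and the current position has level $k$. We claim that $V_k\preceq W_S$. This is trivial if $k=J+1$. If $k\le J$, no position of level greater than $k$ has been visited, so $|S|\ge m_k$ by (6). The $k$-th term is therefore present in $\Psi(S)\le1$, and $d(S)\le\delta_k^2$. Lemma 5 proves the claim.

Now choose $i$ uniformly from $S$. By (C1), the claim and (C2),

$$\mathbb E\,F(\dots,W_i,\dots)=F(\dots,W_S,\dots)\le F(\dots,V_k,\dots).$$

It remains to show that $\mathbb E\,\Psi(S\setminus\{i\})\le\Psi(S)$. This is clear if $|S|=1$. If $s=|S|\ge2$, then

$$T_{W_{S\setminus\{i\}}}-T_{W_S}=\frac{T_{W_S}-T_{W_i}}{s-1}.$$

This increment has mean zero. For each $x$, the random variable $T_{W_i}(x)$ lies in $[0,1]$, so its variance is at most $1/4$. Consequently

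$$\mathbb E\,d(S\setminus\{i\})\le d(S)+\frac1{4(s-1)^2}\le d(S)+\frac1{2(s-1)}-\frac1{2s}.$$

So no surviving term of $\Psi$ increases in mean, and the terms that disappear were nonnegative. This proves $(\ast)$.

### Conclusion

After $2N$ steps we have $\mathbf C=(W_{\pi(1)},\dots,W_{\pi(N)})$ for a permutation $\pi$, and $\Phi\le1$. Hence $F(\mathbf C)\le4B$. There are finitely many permutations, so letting $B$ decrease to $F(V,\dots,V)$ proves Theorem 3. $\blacksquare$

## 4. Finding the permutation

To preserve very small error probabilities, we need to evaluate $F_A$ with small *relative* error.

**Lemma 6.** Fix $\ell$. Given a polar transform of length $N$, channels $\mathbf C$, and rationals $\eta\in(0,1)$ and $B>0$, one can deterministically compute numbers $\tilde e_i$ with

$$|\tilde e_i-e_i|\le\eta\,(e_i+B/N)\qquad(1\le i\le N)$$

in time polynomial in the input length and $1/\eta$.

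*Proof.* Let $K^{(a)}(C_1,\dots,C_\ell)$ be the following BMS channel with input $v_a$. It draws the other coordinates of $v\in\{0,1\}^\ell$ uniformly, reveals $v_1,\dots,v_{a-1}$, and sends $vK$ through $C_1,\dots,C_\ell$.

In the recursive definition of a polar transform, once the earlier blocks are revealed, the bits of $v^{(a)}$ pass through independent channels of this form. By induction, each bit-channel is the value of an $\ell$-ary tree of such operations. The leaves are $C_1,\dots,C_N$, and there are fewer than $2N$ nodes.

Such a tree describes an experiment that uses each leaf channel exactly once. The error probability of a fixed decision rule is linear, with nonnegative coefficients, in the transition probabilities of any one leaf. The optimal error probability $e$ is the minimum over all rules. This gives two stability properties.

- If each transition probability of one leaf changes by a factor in $[(1+\varepsilon)^{-1},1+\varepsilon]$, then so does $e$.
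- If the output law of one leaf changes by at most $\theta$ in total variation for each input, then $e$ changes by at most $\theta$.

Choose the least positive integers $\sigma,\nu$ with

$$\varepsilon:=2^{1-\sigma}\le\frac\eta{8N},\qquad\theta:=2^{-\nu}\le\frac{\eta B}{8N^2}.$$

We *round* a finite mixture of channels $\mathrm{BSC}(\rho)$, $\rho\le1/2$, in three steps.

1. Replace each $\rho$ by $\max(\rho,\theta)$.
2. Round each $\rho$ up to a number $\rho'$ with $\sigma$ significant binary digits, and merge equal components. At most $\nu2^\sigma$ components remain.
3. Round each weight down to a multiple of $\theta/(\nu2^\sigma)$, and give the missing weight to $\mathrm{BSC}(1/2)$.

Regard the component index as part of the output. Steps 1 and 3 then each cost at most $\theta$ in total variation. In step 2 we have $\rho\le\rho'\le(1+\varepsilon)\rho$ and $\rho'\le1/2$, so also $1\le(1-\rho)/(1-\rho')\le1+\varepsilon$. Merging gives an equivalent channel.

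Round all the leaves. Then repeatedly take a node whose children are leaves, compute its channel exactly, make it a leaf, and round it. Let $\tilde e_i$ be the error probability of the final channel. There are fewer than $2N$ roundings, so

$$(1+\varepsilon)^{-2N}e_i-4N\theta\le\tilde e_i\le(1+\varepsilon)^{2N}(e_i+4N\theta).$$

Since $(1+\varepsilon)^{2N}\le1+\eta$, we get $|\tilde e_i-e_i|\le\eta e_i+8N\theta\le\eta(e_i+B/N)$.

Each internal node handles $O_\ell((\nu2^\sigma)^\ell)$ rationals of polynomial length. Here $2^\sigma=O(N/\eta)$, and $\nu$ is polynomial in the input length. $\blacksquare$

**Proposition 7.** The channel $V$ of Theorem 3 is computable in polynomial time. Fix $\ell$. Given also a polar transform, an information set $A$, and a positive rational $B\ge F_A(V,\dots,V)$, one can deterministically find in polynomial time a permutation $\pi$ with

$$F_A(W_{\pi(1)},\dots,W_{\pi(N)})\le4B .$$

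*Proof.* We may assume $q\ge32$. The function $G_{\bar W}$ is piecewise linear with rational data, and $G_{\bar W}(x)\le1-x$. So only the lines of $\omega$ with $\delta_k2^{r-1}<1$ affect (5), and there are $O(\log N)$ of them. Thus each $V_k$, and hence $V$, is a finite rational channel computable in polynomial time. The quantities $Q_t$ and $\Psi(S)$ can also be computed exactly in polynomial time.

Run the two stages of Section 3. Each step has at most $N$ choices. Estimate the potential of each choice by Lemma 6 with $\eta=1/(360N)$, and take the choice with the smallest estimate. The estimates satisfy

$$|\tilde\Phi-\Phi|\le\frac{\eta(F_A+B)}{4B}\le\eta\Big(\Phi+\frac14\Big).$$

Suppose the potential has not yet exceeded 1. By $(\ast)$, the best choice has a potential $\Phi^*$ that is at most the current one, so $\Phi^*\le1$. The potential $\Phi'$ of our choice satisfies

$$(1-\eta)\Phi'-\eta/4\le(1+\eta)\Phi^*+\eta/4,$$

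and hence $\Phi'\le\Phi^*+3\eta$. The total increase over $2N$ steps is at most $6N\eta=1/60$. By induction the potential never exceeds 1, and at the end $F_A\le4B$. $\blacksquare$

## 5. Proofs of Theorems 1 and 2

We use two published results on stationary channels. Their constants do not depend on the channel. This matters because $V$ depends on $N$.

**Fact A** ([3, Theorem 1.1] and its construction). For every $\alpha\in(0,1/36)$ there is a kernel size $\ell$ such that the following holds for all powers $M$ of $\ell$ that are large enough in terms of $\alpha$. For every BMS channel $W$, one can deterministically construct in polynomial time a polar transform of length $M$ and an information set of rate at least $I(W)-M^{-1/2+18\alpha}$, with SC block error probability at most $\exp(-M^\alpha)$ on $W$.

**Fact B** ([7, Theorems 1 and 2], in the form derived in the proof of their Theorem 1). Let $\mu=4.714$ for BMS channels, or $\mu=3.639$ for BECs. For every $p\in(0,1)$ there is $c_p$ such that, for every such channel $W$ and every $N=2^n$, at least $N(I(W)-c_pN^{-1/\mu})$ bit-channels of Arıkan's transform have Bhattacharyya parameter at most $p/N$.

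### Proof of Theorem 1

Choose a rational $\alpha\in(0,1/36)$ with $\frac12-18\alpha\ge1/\mu$, and take $\ell$ from Fact A. We may assume that $N$ is large in terms of $\mu$, since otherwise the zero code works for a suitable $C$.

Split the channels into blocks according to the base-$\ell$ expansion of $N$. There are at most $\ell-1$ blocks of each length $\ell^t$. Send zeros on the blocks shorter than $\sqrt N$. Their total length is less than $\ell\sqrt N$.

For each remaining block, of length $M\ge\sqrt N$, compute its channel $V$ and apply Fact A to $V$. By the left inequality in (4), the resulting information set $A$ satisfies

$$F_A(V,\dots,V)\le M\exp(-M^\alpha)\le B:=M\,2^{-\lfloor N^{\alpha/2}\rfloor}.$$

By Proposition 7 and (4), we can find a permutation under which this code has SC error probability at most $4B$ on the actual channels of the block. Its dimension falls short of the total capacity of the block by at most

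$$M^{1/2+18\alpha}+33\sqrt M\le34M^{1-1/\mu}.$$

Take the direct sum of these codes. Summing a geometric series, the total shortfall is $O_\mu(N^{1-1/\mu})$. The block error probability is at most

$$4N\,2^{-\lfloor N^{\alpha/2}\rfloor}\le2^{-N^{\alpha/3}}.$$

Encoding and decoding take $O_\mu(N\log N)$ operations. $\blacksquare$

### Proof of Theorem 2

Compute $V$, which belongs to $\mathcal W$. Apply Lemma 6 to $(V,\dots,V)$ with $\eta=1/4$ and $B=p$, and set

$$A=\{i:\tilde e_i\le2p/N\}.$$

This set contains every $i$ with $e_i\le p/N$. Hence

$$|A|/N\ge I(V)-\Delta\ge\bar I-\Delta-33/\sqrt N.$$

Every $i\in A$ has $e_i\le3p/N$, so $F_A(V,\dots,V)\le3p$. Proposition 7 with $B=3p$ gives a permutation with SC error probability at most $12p$.

For the numerical exponents, take a rational $p\le P_e/12$. The error probability of a channel is at most its Bhattacharyya parameter, so Fact B supplies the hypothesis with $\Delta=c_pN^{-1/\mu}$. Since $\mu>2$, inequality (1) holds with $C=c_p+33$. $\blacksquare$

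### Error exponents

Mahdavifar also asks for non-stationary error exponents and unified scaling laws. The stationary achievability bounds transfer as well. Let $\mu$ be as in Fact B, let $\gamma\in(\frac1{1+\mu},1)$, and put

$$\beta=\gamma\,h_2^{-1}\Big(\frac{\gamma(\mu+1)-1}{\gamma\mu}\Big),$$

where $h_2$ is the binary entropy function on $[0,1/2]$. By [7, Theorem 7], stationary polar codes attain gap $O(N^{-(1-\gamma)/\mu})$, uniformly in the channel, with SC error probability at most $N2^{-N^\beta}$.

Apply this to $V$. Theorem 3 and (4) then give, for every non-stationary sequence in the class, an interleaved polar code with a gap of the same order and error probability at most $4N^22^{-N^\beta}$. As $\gamma\to1$, $\beta$ tends to the stationary error exponent $1/2$.

## 6. Proof of Theorem 4

Label position $i$ by the vector $x\in\{0,1\}^n$ with $i-1=\sum_jx_j2^{j-1}$. Let $\mathbf e_j$ denote the $j$-th unit vector. For each $x$ with $x_t=0$, level $t$ of the transform replaces the channels $(U,U')$ at $(x,x+\mathbf e_t)$ by their minus and plus combinations $(U\boxminus U',\,U\circledast U')$. The total capacity is preserved.

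We use the following standard relations [6, Section II and Appendix]. With $z=Z(U)$ and $z'=Z(U')$,

$$Z(U\circledast U')=zz',\qquad I(U)\le1-z^2,$$

$$\sqrt{1-(1-z^2)(1-z'^2)}\le Z(U\boxminus U')\le1-(1-z)(1-z').$$

For BECs the last inequality is an equality.

**Lemma 8.** Let $Z_x$ be the Bhattacharyya parameter at $x$ after level $t$. If $j\le t$ and $x_j=0$, then $Z_{x+\mathbf e_j}\le Z_x^2$.

*Proof.* For $t=j$, the claim follows from $zz'\le z^2+z'^2-z^2z'^2$.

At a later level $t$, consider $x$ with $x_j=x_t=0$. Let $U_1,U_2$ be the incoming channels at $x$ and $x+\mathbf e_t$. Let $U_1',U_2'$ be those at $x+\mathbf e_j$ and $x+\mathbf e_j+\mathbf e_t$. Write $z_r=Z(U_r)$. By induction, $Z(U_r')\le z_r^2$. Therefore

$$Z(U_1'\circledast U_2')\le z_1^2z_2^2=Z(U_1\circledast U_2)^2,$$

$$Z(U_1'\boxminus U_2')\le1-(1-z_1^2)(1-z_2^2)\le Z(U_1\boxminus U_2)^2.\qquad\blacksquare$$

We also use the elementary bounds

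$$\frac{2^n}{2\sqrt n}\le\binom n{\lfloor n/2\rfloor}\le\frac{2^n}{\sqrt n}\qquad(n\ge1).$$

**Part (a).** Following Lubell [5], note that a uniformly random maximal chain of $\{0,1\}^n$ contains $x$ with probability $1/\binom n{|x|}\ge\sqrt n/N$. Hence, for every $g\ge0$,

$$\frac1N\sum_xg(x)\le\frac1{\sqrt n}\ \max_{\text{chains }\mathcal C}\ \sum_{x\in\mathcal C}g(x). \tag{7}$$

Put $L_x=-\log Z_x$ after level $n$. By Lemma 8, $L_x$ at least doubles at each step up a chain. So, for each integer $r$, a chain has at most one element with $L_x\in[2^r,2^{r+1})$.

For such an element, $Z_x\le2^{-(r+1)}$ if $r\ge0$, and $1-Z_x\le2^{r+1}$ if $r<0$. Elements with $Z_x\in\{0,1\}$ contribute nothing to $E_n$. The sum of $(Z_x(1-Z_x))^b$ along a chain is therefore at most $2/(1-2^{-b})$. Now (7) gives the bound on $E_n$.

Next let $A=\{x:Z_x\le p/N\}$. Its SC error probability is at most $p$. Let $I_x$ be the capacity of bit-channel $x$. Conservation of capacity gives

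$$N\bar I\le|A|+\sum_{x\notin A}I_x .$$

Since $I_x\le1-Z_x^2\le2L_x$, the elements of a chain with $L_x<1$ have total capacity at most 4. Every other element outside $A$ has $1\le L_x<\log(N/p)$, and a chain has at most $1+\log\log(N/p)$ of these. Applying (7) to $g(x)=I_x\mathbf 1_{x\notin A}$ gives the rate bound.

**Part (b).** Let $h=\lfloor n/2\rfloor$. Place at $x$ a BEC with erasure probability

$$z_x=\begin{cases}1,&|x|<h,\\ 1/2,&|x|=h,\\ 0,&|x|>h.\end{cases}$$

Every pair $(z,z')=(z_x,z_{x+\mathbf e_t})$ has $z=1$ or $z'=0$. In either case $(z+z'-zz',\,zz')=(z,z')$. So every level leaves this array unchanged, and

$$E_n=4^{-b}\binom nh\Big/N\ge\frac{4^{-b}}{2\sqrt n}.$$

In this labelling the codeword is $c_x=\sum_{y\ge x}u_y \pmod 2$, where the order is coordinatewise. Suppose the information set contains some $y$ with $|y|\le h$. Flipping $u_y$ changes only the positions $x\le y$. With probability at least $1/2$, all of these are erased. Every decoder therefore errs with probability at least $1/4$ on a uniform message.

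So an error probability below $1/4$ forces $A\subseteq\{y:|y|>h\}$, and

$$R\le\bar I-\frac1{2N}\binom nh\le\bar I-\frac1{4\sqrt n}.$$

**Part (c).** Let $W_1,W_2$ be any BECs. For each $m\ge1$, put the $m$-dimensional array from (b) in positions $2^m+1,\dots,2^{m+1}$.

Apply the transform to the first $N=2^n$ channels. The first $n-1$ levels act separately on the two halves and leave the second half unchanged. That half contains at least $N/(4\sqrt n)$ copies of $\mathrm{BEC}(1/2)$.

The last level pairs each of these with some $\mathrm{BEC}(z)$, producing erasure probabilities $(1+z)/2$ and $z/2$. At least one of the two lies in $[1/4,3/4]$. Hence $E_n\ge(3/16)^b/(4\sqrt n)$, and $-\frac1n\log E_n\to0$. $\blacksquare$

## 7. Limitations

Theorem 1 inherits the very large kernels of [3], so its constants and the degree of its construction time grow quickly as $\mu\to2$. It does not reach the endpoint $\mu=2$. The remaining loss comes from the stationary codes, since the transfer costs only $O(N^{-1/2})$. Theorem 4 determines the worst-case order of $E_n$ exactly, but determines the worst-case gap to capacity only up to a factor $\log\log N$.
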